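\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ex}{\mathrm{Ex}}

\title{The speed of $P_7$-free bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to a factor exponential in $n$, there are $n^{3n/2}$ labelled $P_7$-free bipartite graphs on $n$ vertices. This sharpens the estimate $n^{\Theta(n)}$ of Lozin and Zamaraev. The proof rests on a tight bound for the neighbourhood complexity of these graphs, which also confirms a conjecture of Alecu et al.\ on their symmetric difference. In addition, we disprove the conjecture of Lozin and Zamaraev that forbidding a tree and its bipartite complement leaves at most $n^{O(n)}$ bipartite graphs: it fails for the path $P_{10}$.
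\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it contains all induced subgraphs of its members. Its \emph{speed} is the number of its graphs with vertex set $\{1,\ldots,n\}$, viewed as a function of $n$. Scheinerman and Zito \cite{SZ} and, independently, Alekseev \cite{Ale} found that the slowest hereditary classes fall into discrete layers: constant, polynomial, exponential and factorial (see also \cite{BBW}). The first three layers are well understood. The \emph{factorial} layer, which consists of the classes of speed $n^{\Theta(n)}$, has no comparable description, even for bipartite graphs.

Allen \cite{Allen} considered the classes of bipartite graphs with one forbidden induced bipartite subgraph $H$. He showed that the speed is superfactorial if $H$ or its bipartite complement contains a cycle. For every other $H$, except the path $P_7$, he obtained bounds of the form $n^{cn+o(n)}$, and in many cases he found the correct constant $c$. The exceptional case was treated by Lozin and Zamaraev \cite{LZ}, who proved that the class of $P_7$-free bipartite graphs is factorial. Their argument gives the upper bound $n^{32n+o(n)}$ and leaves the constant undetermined. The class was later studied by Harms, Wild and Zamaraev \cite{HWZ} in connection with adjacency labels, and by Alecu et al.\ \cite{AAALZ}, who conjectured that it has bounded symmetric difference. We are not aware of any subsequent improvement of the upper bound.

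Our main result (Theorem~\ref{thm:main}) determines the speed up to an exponential factor: the number of labelled $P_7$-free bipartite graphs on $n$ vertices lies between
$$
c_1^{\,n}\,n^{3n/2}\quad\text{and}\quad c_2^{\,n}\,n^{3n/2}
$$
for some positive constants $c_1$ and $c_2$. The proof does not use the decomposition of \cite{LZ}. It starts from the fact that the vertices of one part have at most $2s$ different neighbourhoods in any $s\geq 1$ vertices of the other part (Theorem~\ref{thm:traces}). This fact also implies the conjecture of Alecu et al.\ (Theorem~\ref{thm:sd}). A linear bound of this kind was recently proved by Sylvester, Zamaraev and Zhukovskii \cite{SZZ} for all hereditary classes of speed at most $2^{O(n)}n!$, but our class grows too fast for their theorem to apply.

It is natural to ask how far the factorial bound extends beyond $P_7$. Lozin and Zamaraev \cite{LZ} proposed the following answer, in which $\overline{T^b}$ is the bipartite complement of $T$, and they singled out the case where $T$ is a path.

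\medskip
\noindent
{\bf Conjecture} (Lozin and Zamaraev). {\it If $T$ is a tree, then the $\{T,\overline{T^b}\}$-free bipartite graphs have speed $n^{O(n)}$.}

\medskip
A result of Harms and Zamaraev \cite{HZ} gives this bound for paths and subdivided stars when a half graph is forbidden as well. We show that the conjecture itself is false. For $T=P_{10}$ the speed is at least $2^{\Omega(n\log^2n/\log\log n)}$ (Theorem~\ref{thm:P10}), and for a subdivided claw with ten vertices it is at least $2^{\Omega(n^{4/3})}$ (Theorem~\ref{thm:claw}).

Section~\ref{sec:prel} contains notation and auxiliary facts. We develop the structure of $P_7$-free bipartite graphs in Section~\ref{sec:structure} and count them in Section~\ref{sec:number}. The counterexamples are presented in Section~\ref{sec:trees}.

\section{Preliminaries}
\label{sec:prel}

All graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. We write $N(v)$ for the neighbourhood of a vertex $v$ and $P_n$ for the path on $n$ vertices. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. For a set $A$ and an element $x\notin A$, we abbreviate $A\cup\{x\}$ to $A+x$.

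In a bipartite graph $G=(U,W,E)$, we call the vertices of $U$ \emph{rows} and the vertices of $W$ \emph{columns}. For a row $x$ and a column $y$, we put $G(x,y)=1$ if they are adjacent and $G(x,y)=0$ otherwise. Exchanging these two values gives the \emph{bipartite complement} $\overline{G^b}$. Let $v$ be a vertex and $A$ a subset of the opposite part. The \emph{trace} of $v$ on $A$ is $N(v)\cap A$. We say that $v$ \emph{splits} $A$ if it has both a neighbour and a non-neighbour in $A$.

\begin{lemma}\label{lem:split}
A bipartite graph contains an induced $P_7$ if and only if one of its parts contains vertices $u,v,w$ such that $w$ splits both $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$.
\end{lemma}
\begin{proof}
For $u,v,w$ in one part and $a,b,c,d$ in the other, the sequence $a,u,b,w,c,v,d$ is an induced path precisely when $a,b\in N(u)\setminus N(v)$, $c,d\in N(v)\setminus N(u)$, and $w$ is adjacent to $b,c$ but not to $a,d$.
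\end{proof}

In particular, $G$ is $P_7$-free if and only if $\overline{G^b}$ is.

\begin{lemma}\label{lem:triple}
Let $p,x,z$ be distinct rows of a $P_7$-free bipartite graph. If the neighbours of $p$ have all four possible traces on $\{x,z\}$, then at most one non-empty trace on $\{x,z\}$ occurs among the columns non-adjacent to $p$.
\end{lemma}
\begin{proof}
Otherwise two different non-empty subsets of $\{x,z\}$ occur as traces on $\{p,x,z\}$, and so do their complements in $\{p,x,z\}$. These four sets are $\{i\},\{i,j\},\{j,k\},\{k\}$ for some ordering $i,j,k$ of the three rows. This gives an induced $P_7$.
\end{proof}

The only external result needed in our proofs is the following.

\begin{theorem}[Ding, Seymour and Winkler \cite{DSW}]\label{thm:DSW}
For all integers $\nu\geq1$ and $\lambda\geq2$ there is an integer $\tau(\nu,\lambda)$ with the following property. Let $\mathcal H$ be a family of non-empty subsets of a finite set. Suppose that $\mathcal H$ has no $\nu+1$ pairwise disjoint members, and no $\lambda+1$ members every two of which share an element that lies in none of the other $\lambda-1$. Then some set of at most $\tau(\nu,\lambda)$ elements meets every member of $\mathcal H$.
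\end{theorem}

\section{The structure of $P_7$-free bipartite graphs}
\label{sec:structure}

Throughout this section, $G=(U,W,E)$ is a $P_7$-free bipartite graph. In Section~\ref{sec:traces} we bound the number of traces. In Section~\ref{sec:bags} we use this bound to partition the columns into bags so that each row splits at most two of them. Sections~\ref{sec:two} and~\ref{sec:large} describe how the bags can be split.

\subsection{The number of traces}
\label{sec:traces}

\begin{theorem}\label{thm:traces}
The columns of $G$ have at most $2|S|$ different traces on any non-empty set $S$ of rows. The same holds with rows and columns interchanged.
\end{theorem}
\begin{proof}
We use induction on $|S|$, as in the usual proof of the Sauer--Shelah lemma. The case $|S|=1$ is trivial, so let $|S|\geq2$. Let $\mathcal F$ be the family of traces on $S$, and identify each trace with a column that has it. For $x\in S$, put
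$$
L(x)=\{A\in\mathcal F : x\notin A \text{ and } A+x\in\mathcal F\}.
$$
There are exactly $|\mathcal F|-|L(x)|$ traces on $S\setminus\{x\}$, so it suffices to find $x$ with $|L(x)|\leq2$. Suppose that $|L(x)|\geq3$ for all $x\in S$.

Each $L(x)$ is linearly ordered by inclusion. Indeed, if $A,B\in L(x)$, $a\in A\setminus B$ and $b\in B\setminus A$, then $A,\,a,\,A+x,\,x,\,B+x,\,b,\,B$ is an induced $P_7$.

Choose $x$ so that the smallest member of $L(x)$ has maximum cardinality. Let $A_1\subset A_2\subset A_3$ be the three smallest members of $L(x)$. Take $u\in A_2\setminus A_1$ and $z\in A_3\setminus A_2$, and let $B$ be the smallest member of $L(z)$. We will show that $A_1+u\subseteq B$, contrary to the choice of $x$.

The sets $A_2$, $A_2+x$, $A_3$, $A_3+x$ have all four traces on $\{x,z\}$, and each of them contains $A_2$. Hence Lemma~\ref{lem:triple} applies to $p,x,z$ for every $p\in A_2$.

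If $u\notin B$, then $A_1+x$ and $B+z$ avoid $u$ and have different non-empty traces on $\{x,z\}$. Therefore $u\in B$. Now suppose that there is $p\in A_1\setminus B$. Then $x\notin B$, as otherwise $B$ and $B+z$ avoid $p$ and have different non-empty traces on $\{x,z\}$. But now $z,\,B+z,\,u,\,A_2,\,p,\,A_1+x,\,x$ is an induced $P_7$. Thus $A_1+u\subseteq B$.
\end{proof}

The bound is attained on $S=[s]$ by the sets $\emptyset,[1],\ldots,[s]$ and $\{2\},\ldots,\{s\}$. The corresponding graph is $P_7$-free by the observation that opens Section~\ref{sec:lower}.

\subsection{Bags}
\label{sec:bags}

Given $S\subseteq U$, an \emph{$S$-bag}, or simply a \emph{bag}, is a maximal non-empty set of columns with the same trace on $S$. The rows of $S$ split no bag. By Theorem~\ref{thm:traces}, there are at most $\max\{1,2|S|\}$ bags.

\begin{lemma}\label{lem:bags}
For every integer $K\geq2$, there is a set $S\subseteq U$ with $|S|\leq 2|W|/K$ such that
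\begin{enumerate}
\item[(i)] every row splits at most two $S$-bags;
\item[(ii)] no row has at least $K$ neighbours and at least $K$ non-neighbours in the same $S$-bag.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $W\neq\emptyset$. Start with $S=\emptyset$ and, while some row violates (i) or (ii), add it to $S$. Let $s_1$ be the number of steps in which the added row violates (i), and $s_2$ the number of other steps.

Consider the sum of $\max\{|J|-K,0\}$ over all bags $J$. It is initially at most $|W|$, never increases, and drops by at least $K$ when the added row violates (ii). Hence $s_2\leq|W|/K$.

A step of the first kind increases the number of bags by at least three, and any other step by at least one. Theorem~\ref{thm:traces} therefore gives $1+3s_1+s_2\leq 1+2(s_1+s_2)$. Thus $s_1\leq s_2$ and $|S|\leq 2|W|/K$.
\end{proof}

We can now prove the conjecture from \cite{AAALZ}. A linear bound on the number of traces is known to imply bounded symmetric difference, by Haussler's packing lemma (see \cite{SZZ}). Lemma~\ref{lem:bags} gives a direct argument with an explicit constant.

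\begin{theorem}\label{thm:sd}
Every $P_7$-free bipartite graph with at least two vertices contains distinct vertices $u,v$ with $|N(u)\triangle N(v)|\leq56$.
\end{theorem}
\begin{proof}
We may assume that $|W|\geq|U|$ and $|W|\geq2$. Lemma~\ref{lem:bags} with $K=8$ yields at most $|W|/2$ bags. Order each bag arbitrarily. This creates at least $|W|/2$ pairs of consecutive columns. A row splits at most $14$ of these pairs in any one bag, and so at most $28$ in total. Hence some pair is split by at most $28|U|/(|W|/2)\leq56$ rows.
\end{proof}

\subsection{Rows that split two bags}
\label{sec:two}

Suppose that a \emph{representative} $r_J\in J$ has been chosen in every bag $J$. A column $y\in J$ is an \emph{exception} of a row $x$ if $G(x,y)\neq G(x,r_J)$. Let $\Ex(x)$ be the set of exceptions of $x$ in all bags. Thus $x$ splits $J$ if and only if $\Ex(x)$ meets $J$.

\begin{lemma}\label{lem:hit}
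There is an absolute integer constant $c\geq1$ with the following property. Suppose that there are $m$ $S$-bags and that every row splits at most two of them. Then, for any choice of representatives, some set of at most $cm$ columns meets $\Ex(x)$ for every row $x$ that splits two bags.
\end{lemma}
\begin{proof}
We may assume that $m\geq1$. We divide the rows that split two bags into at most $4m$ groups and apply Theorem~\ref{thm:DSW} to each group. Let $x$ split the bags $J$ and $J'$.
\begin{itemize}
\item If $G(x,r_J)\neq G(x,r_{J'})$, then $x$ is of \emph{type 1}. We group these rows by their traces on the set of all representatives. By Theorem~\ref{thm:traces}, this gives at most $2m$ groups.
\item If $G(x,r_J)=G(x,r_{J'})=\beta$, then $x$ is of \emph{type 2}. Fix a row $z\in S$ that distinguishes the two bags, and name them so that $G(z,\cdot)$ equals $1-\beta$ on $J$ and $\beta$ on $J'$. We group these rows by the pair $(J,\beta)$. This also gives at most $2m$ groups.
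\end{itemize}

\noindent
\textbf{Claim 1.} \textit{No group of type 1 contains three rows with pairwise disjoint sets of exceptions.}

\medskip
\noindent
\textit{Proof.} Suppose that $x,\tilde x,w$ are such rows. They agree on all representatives. Therefore $x$ has an exception $y_0$ whose trace on $\{x,\tilde x,w\}$ is $\{x\}$, and an exception $y_1$ whose trace is $\{\tilde x,w\}$. Likewise, $\tilde x$ has exceptions $\tilde y_0$ and $\tilde y_1$ with traces $\{\tilde x\}$ and $\{x,w\}$. Then $y_0,x,\tilde y_1,w,y_1,\tilde x,\tilde y_0$ is an induced $P_7$.

\medskip
\noindent
\textbf{Claim 2.} \textit{No group of type 2 contains two rows with disjoint sets of exceptions.}

\medskip
\noindent
\textit{Proof.} Suppose that $x,\tilde x$ are such rows in the group $(J,\beta)$. Bipartite complementation preserves bags and exceptions, so we may assume that $\beta=0$. Let $J',z$ be as above for $x$, and let $\tilde J',\tilde z$ play the same roles for $\tilde x$. Choose exceptions $y\in J$, $y'\in J'$ of $x$ and exceptions $\tilde y\in J$, $\tilde y'\in\tilde J'$ of $\tilde x$. Each of the two rows is adjacent to its two chosen exceptions. By disjointness, $x$ is not adjacent to $\tilde y$, and $\tilde x$ is not adjacent to $y$.

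Suppose that $\tilde x$ is adjacent to $y'$. Since $y'\notin\Ex(\tilde x)$, it is also adjacent to $r_{J'}$. Then $x$ splits both $\{y',r_{J'}\}\subseteq N(\tilde x)\setminus N(z)$ and $\{y,r_J\}\subseteq N(z)\setminus N(\tilde x)$, contradicting Lemma~\ref{lem:split}. So $\tilde x$ is not adjacent to $y'$ and, symmetrically, $x$ is not adjacent to $\tilde y'$.

Now $z$ is adjacent to $\tilde y'$, since otherwise $y',x,y,z,\tilde y,\tilde x,\tilde y'$ is an induced $P_7$. Symmetrically, $\tilde z$ is adjacent to $y'$. But then $x,y',\tilde z,r_J,z,\tilde y',\tilde x$ is an induced $P_7$.

\medskip
\noindent
\textbf{Claim 3.} \textit{Let $x_1,\ldots,x_k$ be distinct rows. Suppose that for all $i<j$ some column $y_{ij}$ is an exception of $x_i$ and $x_j$ and of no other row in the list. Then $k\leq9$.}

\medskip
\noindent
\textit{Proof.} Let $k_J$ be the number of rows in the list that split a bag $J$. The columns $y_{ij}$ in $J$ have pairwise different traces on these $k_J$ rows, and there are no such columns if $k_J=0$. By Theorem~\ref{thm:traces}, $\binom k2\leq\sum_J2k_J\leq4k$, and so $k\leq9$.

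\medskip
By the three claims and Theorem~\ref{thm:DSW}, the sets $\Ex(x)$ of any one group can be met by $\tau(2,9)$ columns. Hence we can take $c=4\tau(2,9)$.
\end{proof}

\subsection{Large bags}
\label{sec:large}

Let $S$ and $K$ be as in Lemma~\ref{lem:bags}, and let $J$ be a bag with more than $4K$ columns. By (ii), for each row $x$ there is a unique value $\beta\in\{0,1\}$ such that $G(x,y)\neq\beta$ for fewer than $K$ columns $y\in J$. We call $\beta$ the \emph{majority value} of $x$ on $J$, and we say that $x$ \emph{deviates} at the columns $y\in J$ with $G(x,y)\neq\beta$. Let $H_J$ be the bipartite graph with parts $U$ and $J$ in which every row is joined to the columns at which it deviates.

\begin{lemma}\label{lem:short}
Every induced path of $H_J$ with both ends in $J$ contains at most four rows.
\end{lemma}
\begin{proof}
Suppose that $y_0,x_1,y_1,\ldots,x_5,y_5$ is an induced path of $H_J$ with $y_0\in J$. Let $\beta_i$ be the majority value of $x_i$. All neighbourhoods below are taken in $G$.

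If $\beta_i=\beta_{i+2}$ for some $i\leq3$, then one of the sets $N(x_i)\setminus N(x_{i+2})$ and $N(x_{i+2})\setminus N(x_i)$ contains $y_{i-1},y_i$, and the other contains $y_{i+1},y_{i+2}$. The row $x_{i+1}$ splits both sets, contradicting Lemma~\ref{lem:split}.

Hence $\beta_i\neq\beta_{i+2}$ for all $i\leq3$. It follows that for some $i\in\{1,2\}$ we have $\beta_i\neq\beta_{i+1}$ and $\beta_{i+2}\neq\beta_{i+3}$. Then each of $N(y_i)\setminus N(y_{i+2})$ and $N(y_{i+2})\setminus N(y_i)$ contains two of the rows $x_i,\ldots,x_{i+3}$, one with majority value $0$ and one with majority value $1$. Since $|J|>4K$, there is a column of $J$ at which none of these four rows deviates. It splits both sets, again contradicting Lemma~\ref{lem:split}.
\end{proof}

\section{The number of $P_7$-free bipartite graphs}
\label{sec:number}

\subsection{The upper bound}

It is convenient to count families of neighbourhoods first. The \emph{incidence graph} of a family $\mathcal F$ of subsets of $[a]$ has rows $[a]$ and columns $\mathcal F$, with each set adjacent to its elements. Let $f(a)$ be the number of non-empty families whose incidence graph is $P_7$-free. In particular, $f(0)=1$.

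The next lemma is the source of the exponent $3/2$. Its proof shows that at least half of the rows can be described, given the others, by naming one row and one small block of columns each.

\begin{lemma}\label{lem:rec}
There are constants $C$ and $K$ such that, for all $a\geq K$,
$$
f(a)\leq C^a\sum_{0\leq a'\leq a/2}f(a')\,a^{2(a-a')}.
$$
\end{lemma}
\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:hit}, and put
$$
K=18(16c+25),\qquad M=2(c+1)K^{12}.
$$
Let $G=(U,W,E)$ be the incidence graph of a family counted by $f(a)$. By Theorem~\ref{thm:traces}, $|W|\leq2a$. Take $S$ from Lemma~\ref{lem:bags}. Then $|S|\leq4a/K$, and there are at most $8a/K$ bags. Call a bag \emph{large} if it has more than $M$ columns, and \emph{small} otherwise. There are at most $2a/M$ large bags. We speak of deviations in large bags only.

\medskip
\noindent
\textbf{Cells.} Call a column \emph{busy} if more than $K^2$ rows deviate at it. Every row deviates at fewer than $2K$ columns, so at most $2a/K$ columns are busy. Let $G^-$ and $H_J^-$ be obtained from $G$ and $H_J$ by deleting the busy columns. The bags of $G^-$ are the non-empty remainders of the bags of $G$; they inherit the names large and small. Choose a representative in each of them. From now on, $\Ex(x)$ is taken in $G^-$.

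We partition the columns of $G^-$ into \emph{cells}. Every small bag is a cell. Two non-busy columns of a large bag $J$ are in the same cell if they are in the same component of $H_J^-$. In $H_J^-$, at most $K^3$ columns lie within distance two of a given column, counting the column itself. By Lemma~\ref{lem:short}, any two columns of a component are at distance at most eight. So a cell of a large bag has at most $K^{12}$ columns, and every cell has at most $M$ columns. A row deviates in at most one cell of each large bag, and hence in at most two cells.

\medskip
\noindent
\textbf{Regular rows.} Apply Lemma~\ref{lem:hit} to the graph obtained from $G^-$ by deleting the small bags. Let $Z_1$ consist of the resulting columns and the representatives of the large bags. Then $|Z_1|\leq2(c+1)a/M=a/K^{12}$. Call a row \emph{regular} if it deviates at no column of $Z_1$. Since no column of $Z_1$ is busy, at most $a/K$ rows are not regular.

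A regular row $x$ does not deviate at representatives. So its exceptions in large bags are exactly the non-busy columns at which it deviates. In particular, $\Ex(x)\cap Z_1=\emptyset$. By the choice of $Z_1$ and the definition of cells, we obtain the following.
\begin{itemize}
\item[(1)] \textit{If $x$ is regular, then it deviates in at most one cell. Moreover, $\Ex(x)$ meets at most one cell of each bag, and so at most two cells.}
\end{itemize}

\noindent
\textbf{Models.} Now apply Lemma~\ref{lem:hit} to $G^-$ itself. Let $Z_2$ consist of the resulting columns, all representatives and all busy columns. Then $1\leq|Z_2|\leq(8c+10)a/K$. For every trace that regular rows have on $Z_2$, choose one regular row with that trace and call it a \emph{model}. By Theorem~\ref{thm:traces}, there are at most $(16c+20)a/K$ models.

Let $x$ be a regular row and $x^*$ the model with the same trace on $Z_2$. These rows agree on representatives and busy columns, so
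$$
N(x)\triangle N(x^*)=\Ex(x)\triangle\Ex(x^*)
\quad\text{and}\quad
\Ex(x)\cap Z_2=\Ex(x^*)\cap Z_2 .
$$
If $\Ex(x)$ meets two cells, then by (1) the row $x$ splits two bags of $G^-$. In this case $\Ex(x)$ meets $Z_2$, so one of the two cells meets $\Ex(x^*)$. This proves the following.
\begin{itemize}
\item[(2)] \textit{The set $N(x)\triangle N(x^*)$ is covered by the at most two cells that meet $\Ex(x^*)$ and at most one further cell.}
\end{itemize}

\noindent
\textbf{Retained rows.} Let $U_0$ consist of $S$, the non-regular rows and the models. Then $|U_0|\leq(16c+25)a/K=a/18$. We enlarge $U_0$ so that the cells become easy to recover.

Fix a column $q$ in each cell $Q$ of each large bag $J$. For every row of $U_0$ that deviates in $Q$, take one column of $Q$ at which it deviates, and join this column to $q$ by a shortest path of $H_J^-$. Let $U'$ consist of $U_0$ and the rows of all these paths. There are at most $2|U_0|$ paths, each with at most four rows. Hence $a'=|U'|\leq9|U_0|\leq a/2$.

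Call a non-busy column \emph{marked} if some row of $U'$ deviates at it. A row of $U'\setminus U_0$ is regular, so by (1) it deviates in no cell other than the one for which it was added. Consequently, every marked column of $Q$ is joined to $q$ by a path of $H_J^-$ whose rows all belong to $U'$. Therefore:
\begin{itemize}
\item[(3)] \textit{Two marked columns of a large bag $J$ are in the same cell if and only if they are joined by a path of $H_J^-$ whose rows all belong to $U'$.}
\end{itemize}

\noindent
\textbf{Encoding.} We describe the family by the following data. Note that there are at most $4^a$ sequences of positive integers with sum at most $2a$.
\begin{enumerate}
\item The sets $S\subseteq U'\subseteq[a]$. There are at most $3^a$ choices.

\item The family of traces on $U'$, and the number of columns with each trace. There are at most $f(a')4^a$ choices. We number the columns in lexicographic order of these traces, breaking ties arbitrarily. The adjacencies between $U'$ and the numbered columns are now known. So are the bags, and the deviations of the rows of $U'$.

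\item The set of busy columns. There are at most $4^a$ choices. By (3), we now know the marked columns and which of them share a cell.

\item The sizes of the cells in large bags. The unmarked non-busy columns of a large bag all have the same trace on $U'$, so they may be renumbered among themselves without changing the previous data. In each large bag, we list first the cells that contain marked columns, in the order of their first marked columns, and then the other cells. We renumber the unmarked non-busy columns so that they are allocated to the cells consecutively in this order. The sequence of cell sizes, taken bag by bag, now determines all cells. There are at most $4^a$ choices.

\item The set of representatives. There are at most $4^a$ choices. This determines $\Ex(x^*)$ for every model $x^*$.

\item For every row $x\notin U'$: its model $x^*$, the further cell in (2) if there is one, and the set $N(x)\triangle N(x^*)$. By (2), there are at most $a(2a+1)2^{3M}$ choices for each of these $a-a'$ rows.
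\end{enumerate}
These data determine all adjacencies between the rows and the numbered columns, and hence the family. The lemma follows with $C=9\cdot4^4\cdot2^{3M}$.
\end{proof}

\begin{corollary}\label{cor:families}
There is a constant $D\geq1$ such that $f(a)\leq D^aa^{2a}$ for all $a\geq0$, where $0^0=1$.
\end{corollary}
\begin{proof}
Choose $D\geq4C^2$ so that the inequality holds for all $a<K$. For $a\geq K$, Lemma~\ref{lem:rec} and induction give $f(a)\leq C^a2^aD^{a/2}a^{2a}\leq D^aa^{2a}$.
\end{proof}

\begin{lemma}\label{lem:upper}
There are at most $(2D)^nn^{3n/2}$ $P_7$-free bipartite graphs with vertex set $[n]$.
\end{lemma}
\begin{proof}
Such a graph has a bipartition with $a\leq n/2$ rows, and there are at most $2^n$ choices for the set of rows. The neighbourhoods of the columns form one of $f(a)$ families. By Theorem~\ref{thm:traces}, this family has at most $\max\{1,2a\}\leq n$ members, and each of the $n-a$ columns selects one of them. So a given set of rows accounts for at most
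$$
D^aa^{2a}n^{n-a}\leq D^nn^{n+a}\leq D^nn^{3n/2}
$$
graphs.
\end{proof}

\subsection{The lower bound}
\label{sec:lower}

A \emph{chain graph} is a bipartite graph in which the neighbourhoods of the vertices of each part are linearly ordered by inclusion. Add the edges of a matching to a chain graph. Then, for any $u,v$ in the same part, one of $N(u)\setminus N(v)$ and $N(v)\setminus N(u)$ has at most one element. By Lemma~\ref{lem:split}, the resulting graph is $P_7$-free. Such graphs exclude a double star, a type of restriction studied by Allen \cite{Allen}. We count them directly, in order to lose only an exponential factor.

\begin{lemma}\label{lem:lower}
There are at least $\frac12(2e)^{-2m}(m!)^3$ $P_7$-free bipartite graphs with two given parts of size $m\geq1$.
\end{lemma}
\begin{proof}
Choose an ordering $x_1,\ldots,x_m$ of the rows, an ordering $y_1,\ldots,y_m$ of the columns, and integers $0\leq\pi(i)<i$ for $i\in[m]$. There are $(m!)^3$ choices. Put $N(y_i)=\{x_j:j\leq\pi(i)\}\cup\{x_i\}$. This is a chain graph together with a matching, so it is $P_7$-free.

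Since $N(y_i)\subseteq\{x_1,\ldots,x_i\}$, the edges $x_iy_i$ form the only perfect matching. Deleting it, we recover the sets $\{x_j:j\leq v\}$ for all values $v$ of $\pi$. So the graph determines the ordering of the rows up to permutations within the intervals into which these values cut $[m]$. The number of such permutations is $d_1\cdots d_m$, where $d_i$ is the distance from $i$ to the largest value of $\pi$ that is less than $i$. The graph and the ordering of the rows determine the other two choices. Hence the graph arises from at most $d_1\cdots d_m$ choices.

Now let $\pi$ be uniformly random, and put $t_i=(m-i+1)/m$. If $d_i>d\geq0$, then $d<i$ and none of $\pi(i),\ldots,\pi(m)$ lies in $\{i-d,\ldots,i-1\}$. This has probability at most $(1-d/m)^{m-i+1}\leq e^{-dt_i}$. Thus
$$
\mathbb E\,d_i\leq\sum_{d\geq0}e^{-dt_i}\leq1+\frac1{t_i}\leq\frac2{t_i}.
$$
By concavity of the logarithm, $\mathbb E\ln(d_1\cdots d_m)\leq\ln\bigl((2m)^m/m!\bigr)\leq m\ln(2e)$. Markov's inequality shows that $d_1\cdots d_m\leq(2e)^{2m}$ for at least half of the functions $\pi$, and the lemma follows.
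\end{proof}

We apply Lemma~\ref{lem:lower} with $m=\lfloor n/2\rfloor$, adding an isolated vertex when $n$ is odd, and use $m!\geq(m/e)^m$. Together with Lemma~\ref{lem:upper}, this gives our main result.

\begin{theorem}\label{thm:main}
There are constants $c_1,c_2>0$ such that, for every $n\geq1$, the number of labelled $P_7$-free bipartite graphs on $n$ vertices is at least $c_1^{\,n}n^{3n/2}$ and at most $c_2^{\,n}n^{3n/2}$.
\end{theorem}

\section{Forbidding a tree and its bipartite complement}
\label{sec:trees}

In this section, we disprove the conjecture stated in the introduction for two trees $T$. The first is $P_{10}$. The second is $S_{3,3,3}$, which consists of three paths of length three with a common end. In both cases $\overline{T^b}$ is connected and so has a unique bipartition. To show that $G$ is $\{T,\overline{T^b}\}$-free, it is therefore enough to check that $G$ and $\overline{G^b}$ are $T$-free. Also, adding isolated vertices to a $\{T,\overline{T^b}\}$-free graph keeps it in the class.

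\subsection{The path $P_{10}$}

Like Spinrad's lower bound for chordal bipartite graphs \cite{Spinrad}, our construction makes independent choices at all levels of a recursion. As in Zykov's construction \cite{Zykov}, each new vertex selects one vertex from each of several earlier blocks.

\begin{theorem}\label{thm:P10}
The class of $\{P_{10},\overline{P_{10}^b}\}$-free bipartite graphs has speed at least $2^{\Omega(n\log^2n/\log\log n)}$. In particular, it is not factorial.
\end{theorem}
\begin{proof}
Let $n$ be large, and let $d$ be the largest integer with $2d^d\leq n$. Put $t=\lfloor n/(2d^d)\rfloor$ and $m=td^d$, so that $n/4\leq m\leq n/2$. The rows are the $m$ elements of $[d]^d\times[t]$. For a word $w$ over $[d]$ of length at most $d$, let $U_w$ be the set of rows that begin with $w$.

For every word $w$ of length $j$, where $0\leq j<d$, partition $U_w$ into $s_j=m/d^{j+1}$ sets, each containing exactly one row from each of $U_{w1},\ldots,U_{wd}$. For each set $R$ of this partition, create a column with neighbourhood $U_w\setminus R$. We call $w$ the \emph{word} of this column, and we label the column by $w$ and the row in $R\cap U_{w1}$. There are $\sum_{j<d}d^js_j=m$ columns.

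A word of length $j$ admits $(s_j!)^{d-1}$ partitions, and different choices give different labelled graphs. Since $s_j\geq d^{d/2}$ for $j\leq d/2-1$, the logarithm of the number of graphs is
$$
\sum_{j<d}d^j(d-1)\log(s_j!)\;\geq\;\frac m2\sum_{j\leq d/2-1}\log\frac{s_j}{e}\;=\;\Omega(nd^2\log d).
$$
As $d=\Theta(\log n/\log\log n)$, this is the required bound. It remains to show that each of these graphs $G$ belongs to the class.

Let $y,y'$ be distinct columns with words $w,w'$. By construction:
\begin{itemize}
\item[(1)] if $w$ is a proper prefix of $w'$, then $|N(y')\setminus N(y)|\leq1$;
\item[(2)] if neither word is a prefix of the other, then $N(y)\cap N(y')=\emptyset$;
\item[(3)] if $w=w'$, then $N(y)\cup N(y')=U_w$.
\end{itemize}
Suppose that $G$ or $\overline{G^b}$ contains an induced $P_{10}$. Then it contains an induced path $x_1,y_1,x_2,y_2,x_3,y_3,x_4,y_4,x_5$ in which the $x_i$ are rows. Call the pairs $\{y_1,y_3\}$, $\{y_1,y_4\}$ and $\{y_2,y_4\}$ \emph{distant}. In a distant pair, each column has two neighbours in $G$ that the other lacks. By (1), neither of their words is a proper prefix of the other.

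Assume first that the path lies in $\overline{G^b}$. Then each distant pair has a common neighbour in $G$ among $x_1,\ldots,x_5$, so by (2) its two words are equal. Hence all four columns have the same word $w$. In $G$, the row $x_2$ is adjacent to $y_3$ and so lies in $U_w$. But it is adjacent to neither $y_1$ nor $y_2$, contradicting (3).

Assume now that the path lies in $G$. Let $y_i$ have the shortest word $w$ among the four columns. By (2), for any two consecutive columns of the path, one word is a prefix of the other. Moving along the path from $y_i$, we see that all four words begin with $w$. Hence $x_1,\ldots,x_5\in U_w$. Let $\{y_i,y_j\}$ be a distant pair containing $y_i$. The word of $y_j$ must equal $w$, so by (3) each of the five rows is adjacent to $y_i$ or $y_j$. This is impossible, as each column has only two neighbours on the path.
\end{proof}

\subsection{The subdivided claw $S_{3,3,3}$}

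For $S_{3,3,3}$ the conjecture fails by a wider margin. Here we combine two known ideas. Fox, Pach and Suk \cite{FPS} obtained many intersection graphs of pseudo-segments by modifying a point-line configuration independently at each incidence. Harms and Zamaraev \cite{HZ} showed that graphs of sign-rank 3 decompose into $\{S_{3,3,3},\overline{S_{3,3,3}^b}\}$-free pieces. We observe that the graphs defined by points lying above lines exclude both subgraphs however the incidences are resolved.

\begin{theorem}\label{thm:claw}
The class of $\{S_{3,3,3},\overline{S_{3,3,3}^b}\}$-free bipartite graphs has speed at least $2^{\Omega(n^{4/3})}$.
\end{theorem}
\begin{proof}
Let $k$ be the largest integer with $3k^3\leq n$. The rows are the points $x=(p,q)\in[k]\times[2k^2]$. The columns are the lines $y=(s,t)$ with slope $s\in[k]$ and intercept $t\in[k^2]$. Put $\phi(x,y)=q-sp-t$. Make $x$ and $y$ adjacent if $\phi(x,y)>0$ and non-adjacent if $\phi(x,y)<0$, and decide arbitrarily if $\phi(x,y)=0$. Each line contains $k$ of the points, so we obtain $2^{k^4}$ graphs. Let $G$ be one of them.

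Let $xy$ and $x'y'$ be edges that form an induced matching, where $x'=(p',q')$ and $y'=(s',t')$. Then
$$
-(s'-s)(p'-p)=\phi(x,y)+\phi(x',y')-\phi(x,y')-\phi(x',y)\geq0.
$$
Equality would force two distinct points to lie on two distinct lines. Hence $p'-p$ and $s'-s$ are non-zero and have opposite signs. For a fixed edge $xy$, the sign of $p'-p$ is therefore determined by either end of the edge $x'y'$. So it is the same for all edges of a path that avoids $N(x)\cup N(y)$.

Suppose that $G$ contains an induced $S_{3,3,3}$. Its three pendant edges form an induced matching, so their points have different first coordinates. Let $xy$ be the pendant edge with the middle coordinate. The other two pendant edges lie on a path that avoids $N(x)\cup N(y)$, and they give different signs. This is a contradiction.

The graph $\overline{G^b}$ is defined by the same rule with $-\phi$ in place of $\phi$. The same argument applies to it, with $p'-p$ and $s'-s$ now having equal signs.
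\end{proof}

\section{Concluding remarks and open problems}

We have determined the speed of $P_7$-free bipartite graphs up to an exponential factor. The constants $c_1$ and $c_2$ in Theorem~\ref{thm:main} are far apart, and we have not tried to optimise them.

By Theorem~\ref{thm:traces}, the class has linear neighbourhood complexity. The results of Bonnet et al.\ \cite{BDSZ} (see also \cite{SZZ}) therefore provide adjacency labels of $O(\log^2n)$ bits for it. Whether $O(\log n)$ bits suffice, that is, whether the class admits an implicit representation, is a question from \cite{AAALZ} that we do not resolve.

Theorems~\ref{thm:P10} and~\ref{thm:claw} show that the $\{T,\overline{T^b}\}$-free bipartite graphs are superfactorial for every tree $T$ that contains $P_{10}$ or $S_{3,3,3}$. It would be interesting to decide the remaining trees. For paths, the class of $\{P_k,\overline{P_k^b}\}$-free bipartite graphs is at most factorial when $k\leq7$ and superfactorial when $k\geq10$. The cases $k=8$ and $k=9$ remain open.

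\end{document}
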